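# Reaching the thermoelectric limit of nanofluidic channels by co-ion exclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Water excess enthalpy and wall slip can give charged nanochannels a large thermoelectric response. A high figure of merit $ZT$, however, has seemed to require both a large surface charge and a large slip length, and charge destroys slip. Here we show theoretically that the large charge is unnecessary. We consider a closed loop whose electrodes exchange an ion that cannot enter the channel, which locks the electric current to the thermo-osmotic flow. At one explicit salt concentration, the $ZT$ of this cell equals the upper limit for every network built from the same channels. This holds for any Onsager matrix in which heat drives water and counter-ions in the same direction. In a slit, $ZT$ then grows linearly with the slip length of the uncharged wall, whereas the conventional $ZT$ saturates on heterogeneously charged walls. With parameters fitted to published simulations, a 2 nm slit gives $ZT=6.1$ instead of $2.4$, or $6.1$ instead of $0.37$ at a ten times lower charge. The cost is a small temperature drop per stage.

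---

***Introduction.*** Most waste heat is released close to room temperature, where few materials convert it efficiently. Water-filled nanochannels are candidates for this task, because their walls couple the transport of water, charge and heat [1,2]. Early descriptions traced their thermoelectric response to the electrical double layer [3,4]. Fu, Joly and Merabia then found, by molecular dynamics, a much larger response due to the excess enthalpy of interfacial water and amplified by slip [5]. They reported $ZT\approx2.7$ for a salt-free channel with slippery, homogeneously charged walls. The response dropped tenfold when the charge was heterogeneous.

Later studies modeled the underlying thermo-osmotic flow [6,7] and obtained large Seebeck coefficients from thermally activated charge carriers [8]. They also quantified how surface charge reduces slip [9]. To our knowledge, the largest $ZT$ that a given channel allows has not been realized in any proposed cell, and the conflict between charge and slip remains.

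Here we describe a cell that removes this conflict, and we prove that it is optimal in linear response. Several ingredients are known. Thermocells with ion-exchange membranes have a long history [10,11]. Thermo-osmosis has been proposed to drive turbines [12] and to desalinate water [13], and thermal separation has been combined with concentration cells in multistep engines [14]. The limit we reach corresponds to Caplan's overall degree of coupling [15,16], and its extension to networks adapts a theorem of Bergman and Levy [17]. What is new is that one membrane with two electrodes attains this limit exactly, and that it does so at an arbitrarily small surface charge.

***Methods.*** Under a field $E$ and a thermal force $X_h=-\nabla T/T$, a cell carries electric and heat fluxes

$$j_e=\sigma E+MX_h,\qquad j_h=ME+\mathcal K X_h . \tag{1}$$

Its figure of merit is [18]

$$ZT=\frac{q^2}{1-q^2},\qquad q^2=\frac{M^2}{\sigma\mathcal K}. \tag{2}$$

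Its best efficiency is the fraction $\gamma(ZT)=(\sqrt{1+ZT}-1)/(\sqrt{1+ZT}+1)$ of the Carnot value.

We consider a membrane of long, negatively charged channels between a hot and a cold chamber. Positive walls are treated by exchanging signs. The chambers are well mixed and hold a dilute solution of counter-ions (charge $e$, density $c$) and co-ions (charge $-\nu e$, density $c/\nu$). A wide, long pipe returns the solution and keeps the two pressures equal. Any steady cell with a net water flow needs such a pipe, and its losses can be made arbitrarily small (Supplemental Material, Sec. S1). The electrodes are reversible to one ion. As in Ref. [5], we leave out their own thermopower.

The fluxes through the membrane are $v$ for the volume, $J_\pm$ for the ions and $j_h$ for the excess enthalpy. The ionic forces $X_\pm$ are minus the isothermal gradients of the electrochemical potentials. The force on water is $X_w=-\nabla(p-\Pi)$, with $\Pi$ the osmotic pressure. At uniform $p$, the Gibbs–Duhem relation gives

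$$X_w=-cX_+-(c/\nu)X_- . \tag{3}$$

We first take channels that contain no co-ions. Then

$$(v,J_+,j_h)^{\mathsf T}=L\,(X_w,X_+,X_h)^{\mathsf T}, \tag{4}$$

with $L$ symmetric and positive definite. We write $R=L^{-1}$ and use the index $m$ for the matter block $(w,+)$. No model of the liquid is assumed at this stage. Electroneutrality fixes the ion content of the channel, so $L$ does not depend on $c$ at a given chemical potential of water.

The *conventional cell* is the salt-free system of Ref. [5]. It has $c=0$, $X_w=0$, $j_e=eJ_+$ and $eE=X_+$. Its coupling is $q_c^2=L_{+h}^2/(L_{++}L_{hh})$, and we denote its figure of merit by $ZT_c$.

The *co-ion cell* uses the same channels. Its chambers contain a salt whose co-ion cannot enter them, and its electrodes exchange that co-ion.

***Results and discussion.*** In the co-ion cell, the pipe brings counter-ions to the upstream chamber at the rate $cv$ and co-ions at the rate $cv/\nu$. The counter-ions can leave only through the channels, and the co-ions only through the electrode. With $E=-X_-/\nu e$ and Eq. (3), the steady state obeys

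$$J_+=cv,\qquad j_e=ec\,v,\qquad ecE=X_w+cX_+ . \tag{5}$$

The current is thus locked to the water flow.

Set $r=(1,c)$ and insert the fluxes $(v,cv,j_h)$ into the inverse of Eq. (4):

$$\begin{pmatrix}ecE\\X_h\end{pmatrix}=\begin{pmatrix}r\cdot R_{mm}r&r\cdot R_{mh}\\ r\cdot R_{mh}&R_{hh}\end{pmatrix}\begin{pmatrix}v\\j_h\end{pmatrix}.$$

A $2\times2$ matrix and its inverse have the same $q^2$. The Cauchy–Schwarz inequality therefore gives

$$q^2(c)=\frac{(r\cdot R_{mh})^2}{(r\cdot R_{mm}r)\,R_{hh}}\le\frac{R_{mh}\cdot R_{mm}^{-1}R_{mh}}{R_{hh}}\equiv q_*^2, \tag{6}$$

with equality when $r$ is parallel to $R_{mm}^{-1}R_{mh}$.

The last column of $RL=1$ reads $R_{mm}L_{mh}+R_{mh}L_{hh}=0$ and $R_{mh}\cdot L_{mh}+R_{hh}L_{hh}=1$. The first relation shows that equality holds for $r\parallel L_{mh}$. Together they give $q_*^2=1-1/(L_{hh}R_{hh})$. We obtain our main result:

$$\boxed{\;ZT=Z_*\equiv L_{hh}\,(L^{-1})_{hh}-1\qquad\text{at}\qquad c=c_*\equiv L_{+h}/L_{wh}.\;} \tag{7}$$

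The only condition is $c_*>0$, meaning that a temperature gradient drives water and counter-ions in the same direction. This is the case when the flow carries the ions, as in Ref. [5]. The value $c_*$ is the counter-ion concentration of the thermo-osmotic stream, and it does not depend on the load.

No other arrangement does better. Consider any network of membranes, pipes, wires and thermal contacts, with any number of stages, mobile species and internal electrodes. We prove in Sec. S2 that its $ZT$ cannot exceed the largest $Z_*$ of its elements. The co-ion cell is therefore a global optimum for the channels it is made of.

The gain over the conventional cell follows from the equivalent form $q_*^2=L_{mh}\cdot L_{mm}^{-1}L_{mh}/L_{hh}$:

$$q_*^2-q_c^2=\frac{(L_{wh}-L_{w+}L_{+h}/L_{++})^2}{L_{hh}\,(L_{ww}-L_{w+}^2/L_{++})}. \tag{8}$$

The numerator is the square of the thermo-osmotic coefficient at zero current. The gain is strict whenever water still flows through the conventional cell at open circuit.

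We now apply these results to a slit of half height $d$, surface charge $\Sigma$ and slip length $b$. The liquid has viscosity $\eta$, thermal conductivity $\kappa$ and ion mobilities $\omega_\pm$ (velocity per unit force). Each wall carries an excess enthalpy $H$ per unit area, in a layer thin compared with $d$. Three numbers control the response:

$$\alpha=\frac{|\Sigma|\,b}{e\eta\,\omega_+},\qquad \beta=\Lambda\,\frac bd,\qquad \epsilon=\frac d{3b},\qquad\text{where}\quad\Lambda=\frac{H^2}{\eta\kappa T}. \tag{9}$$

For any counter-ion profile (Sec. S3), $c_*=|\Sigma|/ed$ and

$$\frac{\Lambda\,b/d}{1+\Lambda/3+d/3b}\le Z_*\le\beta,\qquad\text{whereas}\qquad ZT_c<\alpha . \tag{10}$$

The conventional cell is capped by the product $|\Sigma|b$, however large the excess enthalpy is. The bounds on $Z_*$ contain neither the charge nor the mobility.

For a uniform ion profile, the lower bound on $Z_*$ is an equality and

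$$\frac1{ZT_c}=\frac1{Z_*}+\frac{1+\beta}{\alpha\beta}. \tag{11}$$

The last term is a Joule loss. In the conventional cell, the load acts on the water through an electric field, which also drags the counter-ions backward through the liquid. In the matched co-ion cell $X_+=0$, so the ions move with the water and the load acts through the osmotic pressure. The Seebeck coefficient is then $|S|=|H|/[T|\Sigma|(1+\epsilon)]$.

Equation (10) changes the way performance scales with slip. Let $b_0$ be the slip length of the uncharged wall, and keep $H$ and $d$ fixed. Reference [9] gives

$$b=\frac{b_0}{1+\chi b_0|\Sigma|}\quad\text{(heterogeneous charge)},\qquad b=\frac{b_0}{(1+\chi' b_0^{1/2}\Sigma^2)^2}\quad\text{(homogeneous charge)},$$

with $\chi$ and $\chi'$ independent of $b_0$. The first law describes drag on bound counter-ions. We use it for a fixed bound fraction, with $\Sigma$ the charge balanced by mobile ions.

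For heterogeneous walls, $ZT_c<1/(\chi e\eta\omega_+)$ for every charge and every $b_0$. For homogeneous walls, $\alpha$ peaks at $\chi'b_0^{1/2}\Sigma^2=1/3$, so $ZT_c$ grows at most as $b_0^{3/4}$. In the co-ion cell we can instead choose $|\Sigma|$ small enough that $b\ge b_0/2$. Then $ZT$ grows as $b_0$ on both kinds of wall, and its ratio to the best conventional value is unbounded.

Real channels do not exclude co-ions perfectly. Section S4 solves the loop exactly, with both ions inside the slit, in the uniform-potential model [19]. Three consequences follow.

1. *Exclusion by size.* Let the co-ion have a partition coefficient $K$, and choose $c=c_*/(1-K)$. Equation (11) then gives the $ZT$ of the co-ion cell if its last term is multiplied by $\nu K\omega_-/[(1-K)\omega_+]$. A 1% leak of a monovalent co-ion, at equal mobilities, leaves about 1% of the Joule term.

2. *Electrostatic exclusion of a monovalent co-ion fails.* The co-ion cell then has $ZT<\omega_+/\omega_-$ for any slip, charge and concentration.

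3. *Electrostatic exclusion of a multivalent co-ion succeeds.* For $\nu\ge2$, $ZT\to Z_*/[1+(1+\epsilon)\alpha]$ as $c\to0$. This tends to $Z_*$ at weak charge, with no steric effect needed.

The first route works at ordinary concentrations, while the third requires very dilute solutions. Candidates are a bulky anion with electrodes of its insoluble silver salt, or a multivalent metal ion with metal electrodes and positive walls.

To gauge the gain, we use the uniform-profile slit with the values of Ref. [5]: $b=6.8$ nm, $\Sigma=-30$ mC/m², $d\approx2.5$ nm, $\kappa=0.609$ W/(m K) and $T=298$ K. We add $\eta=0.89$ mPa s and $e\omega_+=5.2\times10^{-8}$ m²/(V s), which gives $\alpha=4.4$.

Reference [5] evaluated $ZT_0=M^2/(\sigma\kappa T)$ with the conductivity of still water. At zero current, however, the thermo-osmotic flow also carries heat. Including this heat gives (Sec. S3)

$$\frac1{ZT_c}=\frac1{ZT_0}+\frac1\alpha+\epsilon , \tag{12}$$

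so $ZT_0=2.7$ corresponds to $ZT_c\approx1.4$ in this model.

Fitting $ZT_0=2.7$ gives $|H|=0.465$ J/m². The coefficient $M=21.45$ C/(m s), reported for the same wall with salt, gives $|H|=0.234$ J/m². Table I uses both values. The published data do not determine $L$, so these numbers are illustrations and not predictions for a particular material.

**Table I.** Figures of merit from Eqs. (9)–(11), with $b=6.8$ nm in every row.

| $\lvert H\rvert$ (J/m²) | $d$ (nm) | $\Sigma$ (mC/m²) | Conventional cell | Co-ion cell |
|---|---|---|---|---|
| 0.465 | 2.5 | −30 | 1.4 | 2.3 |
| 0.465 | 1 | −30 | 2.4 | 6.1 |
| 0.465 | 1 | −3 | 0.37 | 6.1 |
| 0.234 | 1 | −30 | 1.2 | 2.0 |
| 0.234 | 1 | −3 | 0.27 | 2.0 |

In the second row, $c_*=0.31$ M and $|S|\approx50$ mV/K for the co-ion cell. The efficiency rises from 30% to 45% of the Carnot value. A 1% co-ion leak lowers the co-ion entries of the second and third rows to $6.0$ and $5.3$.

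The main cost is a narrower linear range, because the voltage is now stored in a concentration difference. At finite $\Delta T$, the efficiency is at least the linear value times $\ln(1+x_0)/x_0$ (Sec. S5), where

$$x_0=\frac{e|S|\,\Delta T}{(1+1/\nu)\,k_BT}. \tag{13}$$

For the second row with $\nu=1$, this factor is $0.91$ at $\Delta T=0.2$ K and $0.70$ at $1$ K. Larger temperature differences call for a stack of cells. Since $|S|\propto1/|\Sigma|$, lowering the charge increases the number of stages required.

Other limitations are shared with the conventional cell. Matter moves from one electrode to the other, so the electrodes must be swapped periodically. Heat conduction through the walls adds to $\kappa$ and lowers $Z_*$. Finally, $\beta$ scales as $H^2$, and the fitted values are well above the $0.05$ J/m² given by the temperature derivative of the surface tension of water. Equation (7) holds whatever these material parameters turn out to be.

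***Summary.*** We determined the largest figure of merit that can be obtained from given nanofluidic channels, and we showed that a single membrane attains it. The electrodes must exchange an excluded co-ion, and the chambers must have the counter-ion concentration of the thermo-osmotic stream. The ionic Joule loss then disappears, and $ZT$ grows linearly with slip even for weak, heterogeneous surface charge. The search for materials can thus concentrate on excess enthalpy, slip and low thermal conduction. These results are analytical and remain to be tested by simulation and experiment.

---

## Supplemental Material

### S1. Steady state of the loop

Write $c_+=c$ and $c_-=c/\nu$, and define the excess fluxes $j_i=J_i-c_iv$. The Gibbs–Duhem relation is $X_w=-\nabla p-\sum_ic_iX_i$. The dissipation can therefore be written in two ways [19,20]:

$$vX_w+\sum_iJ_iX_i+j_hX_h=-v\nabla p+\sum_ij_iX_i+j_hX_h .$$

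Let the pipe have radius $a$, and let its ratio of cross-section to length be $\phi$ times that of the membrane. In the second set of variables, it adds a hydraulic conductance $\phi a^2/8\eta$ in parallel with the membrane. Its ionic and thermal conductances, including any bulk cross terms, are of order $\phi$.

The total volume flux vanishes. Eliminating $\nabla p$ with this condition changes the ionic and thermal coefficients of the membrane by $O(\phi)+O(1/\phi a^2)$. Both corrections vanish for $\phi\to0$ with $\phi a^2\to\infty$, which is the limit we use. For example, $a=10$ μm and $\phi=10^{-3}$ make the pipe over a thousand times more permeable than the 2 nm slits of Table I.

In this limit $\nabla p=0$, and the net transfer of ion $i$ between the chambers is $j_i$. The ion that the electrodes do not exchange must have $j_i=0$. The other ion, of charge $Q$, gives $j_e=Qj_i$ and $E=X_i/Q$. For the co-ion cell with $J_-=0$, these conditions are Eq. (5).

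### S2. Bound for networks

Each element $k$ links two junctions. It has a symmetric positive definite conductance matrix $G$ for heat and for the species it transmits, which may include electrons. All heat currents are measured with respect to the same partial enthalpies. Connectors without resistance are absorbed into the junctions.

By block inversion, the coupling of the element is

$$q_k^2=\frac{G_{mh}\cdot G_{mm}^{-1}G_{mh}}{G_{hh}}=1-\frac{1}{G_{hh}(G^{-1})_{hh}} ,$$

and its $Z_*$ is $q_k^2/(1-q_k^2)$. Elements that do not couple heat and matter have $q_k=0$.

Let $q=\max_kq_k$, $Z=q^2/(1-q^2)$ and $\gamma=\gamma(Z)$. These satisfy $(1+\gamma)q=2\sqrt\gamma$.

In one element, let $F_m$ and $F_h$ be the drops of the electrochemical potentials and of $\ln T$. Let $I_m$ and $I_h$ be the currents. Set $y_m^2=F_m\cdot G_{mm}F_m$ and $y_h^2=G_{hh}F_h^2$, with $y_m,y_h\ge0$. The Cauchy–Schwarz inequality gives $|F_h\,G_{mh}\cdot F_m|\le q\,y_my_h$. Hence

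$$F_m\cdot I_m+\gamma F_hI_h=y_m^2+(1+\gamma)F_h\,G_{mh}\cdot F_m+\gamma y_h^2\ge(y_m-\sqrt\gamma\,y_h)^2\ge0 .$$

Now sum over the elements. Every force is a difference of junction potentials. In linear response, every current is conserved at the junctions, up to electrode reactions. These reactions are at equilibrium and so contribute nothing to the sum. Only the external terminals remain:

$$\sum_kF_m\cdot I_m=-P,\qquad\sum_kF_hI_h=\dot Q\,\Delta T/T .$$

Here $P$ is the electrical output and $\dot Q$ is the heat drawn from the hot bath. Thus $P\le\gamma(Z)\,\dot Q\,\Delta T/T$ for every load. The best efficiency of the network is $\gamma(ZT)\Delta T/T$, and $\gamma$ is increasing. Therefore $ZT\le Z$.

### S3. Slit channel

Let $z\in[0,d]$ be the distance from the midplane, $\langle\cdot\rangle$ the average over $z$, and $\lambda=\eta/b$. The ion densities $n_i(z)$ are arbitrary. The velocity $u(z)$ obeys

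$$-\eta u''=f\equiv X_w+\sum_in_iX_i,\qquad u'(0)=0,\qquad\lambda u(d)=-\eta u'(d)+HX_h .$$

The fluxes are

$$v=\langle u\rangle,\qquad J_i=\langle n_iu\rangle+\omega_i\langle n_i\rangle X_i,\qquad j_h=Hu(d)/d+\kappa TX_h .$$

The first term of $j_h$ is the enthalpy flux of Ref. [5] for a thin interfacial layer. The much smaller ionic heats of transport are omitted.

One integration gives $u(d)=(d\langle f\rangle+HX_h)/\lambda$. The difference $u-u(d)$ is the no-slip flow driven by $f$. With the vector $s=(1,\langle n_i\rangle)$,

$$L_{mm}=V+\frac d\lambda\,ss^{\mathsf T},\qquad L_{mh}=\frac H\lambda\,s,\qquad L_{hh}=\kappa T(1+\beta). \tag{S1}$$

Here $V$ is the positive definite no-slip matrix. It satisfies $V_{ww}=d^2/3\eta$ and $V_{++}\ge\omega_+\langle n_+\rangle$. Without co-ions, $\langle n_+\rangle=\bar n\equiv|\Sigma|/ed$, and Eq. (S1) gives $c_*=\bar n$.

*Co-ion cell.* Define $\epsilon_*=\lambda/(d\;s\cdot V^{-1}s)$. The Sherman–Morrison formula gives $s\cdot L_{mm}^{-1}s=\lambda/[d(1+\epsilon_*)]$, so

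$$q_*^2=\frac{\beta}{(1+\epsilon_*)(1+\beta)},\qquad Z_*=\frac{\beta}{1+\epsilon_*(1+\beta)} .$$

By Cauchy–Schwarz, $s\cdot V^{-1}s\ge1/V_{ww}$, so $0<\epsilon_*\le\epsilon$. Since $\epsilon\beta=\Lambda/3$, this proves the bounds on $Z_*$ in Eq. (10). They hold for any number of ionic species.

For uniform densities, $V=(d^2/3\eta)ss^{\mathsf T}+\mathrm{diag}(0,\omega_in_i)$. Then $V^{-1}s=(3\eta/d^2)(1,0,\dots)$ and $\epsilon_*=\epsilon$. In this case

$$v=\frac d\lambda(1+\epsilon)f+\frac H\lambda X_h,\qquad J_i=n_iv+\omega_in_iX_i . \tag{S2}$$

At $c=\bar n$, Eq. (5) imposes $X_+=0$ and $f=e\bar nE$. Setting $v=0$ gives the Seebeck coefficient quoted in the text.

*Conventional cell.* Define $1/\alpha'=\lambda V_{++}/(\bar n^2d)$, which is at least $1/\alpha$. Equation (S1) gives $M=|\Sigma|H/\lambda d$ and

$$q_c^2=\frac{\beta}{(1+1/\alpha')(1+\beta)},\qquad ZT_0=\frac{\beta}{1+1/\alpha'} .$$

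It follows that $1/ZT_c=1/ZT_0+1/\alpha'$, and hence $ZT_c<\alpha$. For a uniform profile, $1/\alpha'=1/\alpha+\epsilon$, which yields Eqs. (11) and (12).

### S4. Imperfect exclusion

Let both ions have uniform densities $n_i$ in the slit. At $\nabla p=0$, we have $f=\sum_i(n_i-c_i)X_i$ and $j_i=(n_i-c_i)v+\omega_in_iX_i$, with $v$ given by Eq. (S2). Define

$$\alpha_i=\frac{(n_i-c_i)^2\,d}{\lambda\,\omega_in_i}.$$

Rescale the forces by $\sqrt{\omega_in_i}$ and $\sqrt{\kappa T}$, with suitable signs, and the fluxes by the inverse factors. The matrix for $(j_+,j_-,j_h)$ becomes

$$N_{ij}=\delta_{ij}+(1+\epsilon)\sqrt{\alpha_i\alpha_j},\qquad N_{ih}=\sqrt{\alpha_i\beta},\qquad N_{hh}=1+\beta .$$

With co-ion electrodes, $j_+=0$. Eliminating $X_+$, and writing $D=1+(1+\epsilon)\alpha_+$, leaves

$$N'_{--}=\frac{1+(1+\epsilon)(\alpha_++\alpha_-)}{D},\qquad N'_{-h}=\frac{\sqrt{\alpha_-\beta}}{D},\qquad N'_{hh}=\frac{1+\beta+\alpha_+(1+\epsilon+\epsilon\beta)}{D}.$$

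Therefore

$$q^2=\frac{\alpha_-\,\beta}{[1+(1+\epsilon)(\alpha_++\alpha_-)]\,[1+\beta+\alpha_+(1+\epsilon+\epsilon\beta)]}. \tag{S3}$$

*Exclusion by size.* Let $n_+=ce^{\psi}$ and $n_-=Kc_-e^{-\nu\psi}$, with $\psi$ the reduced Donnan potential. Electroneutrality reads $n_+-\nu n_-=\bar n$. At $c=\bar n/(1-K)$ it gives $\psi=0$. Then $\alpha_+=0$ and $\alpha_-=\alpha(1-K)\omega_+/(\nu K\omega_-)$. Equation (S3) reduces to

$$\frac1{ZT}=\frac1{Z_*}+\frac{1+\beta}{\alpha_-\beta},$$

which is statement 1.

*Electrostatic exclusion.* For $K=1$, we have $\bar n=c(e^\psi-e^{-\nu\psi})$ and

$$\alpha_+=\frac{4cd}{\lambda\omega_+}\sinh^2\frac\psi2,\qquad\frac{\alpha_-}{\alpha_+}=\frac{\omega_+}{\nu\,\omega_-}\,\frac{\sinh^2(\nu\psi/2)}{\sinh^2(\psi/2)} .$$

Equation (S3) implies $q^2<\alpha_-/(\alpha_++\alpha_-)$, that is, $ZT<\alpha_-/\alpha_+$. For $\nu=1$ this is statement 2.

As $c\to0$ at fixed $\bar n$, $\psi\to\infty$ and $\alpha_+\to\alpha$. For $\nu\ge2$, also $\alpha_-\to\infty$. Equation (S3) then gives

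$$\frac1{ZT}\to\frac{(1+\epsilon+\epsilon\beta)\,[1+(1+\epsilon)\alpha]}{\beta}=\frac{1+(1+\epsilon)\alpha}{Z_*},$$

which is statement 3.

### S5. Finite concentration difference

We take the uniform-profile slit with perfect exclusion and keep the full ideal-solution laws in the chambers. The channel coefficients are held constant. We neglect corrections of relative order $\Delta T/T$, as well as the sensible heat of the stream. The latter is about 1% of the transported excess enthalpy per kelvin for the second row of Table I.

Let the downstream chamber have concentration $c_*$ and osmotic pressure $\Pi=(1+1/\nu)c_*k_BT$. Let the upstream concentration be $c_*(1+x)$. The pipe carries downstream solution, so $J_+=c_*v$ and $X_+=0$ still hold. The channel works against the pressure $\Pi x$ and delivers the power $v\Pi x$ per unit area.

Because $X_+=0$, the co-ions take up the whole difference in the chemical potential of the salt, $(1+\nu)k_BT\ln(1+x)$. They pass through the electrodes at the rate $c_*v/\nu$. The electrical power is therefore

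$$P=v\,\Pi\ln(1+x).$$

At given $v$ and $\Delta T$, the heat intake is that of the linear theory, and the power is multiplied by $\ln(1+x)/x$. This factor decreases with $x$. Under load, $x$ stays below its open-circuit value $|H|\Delta T/[Td(1+\epsilon)\Pi]$, which equals the $x_0$ of Eq. (13). This gives the bound stated in the text.
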